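\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Lemma*}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\defn}[1]{{\bf #1}}
\newcommand{\barX}{\overline{X}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[A Taylor formula for pipe dreams]
{A Taylor formula for pipe dreams\\ and matrix Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that double Schubert polynomials, pipe dream
  polynomials, and the equivariant classes of matrix Schubert varieties
  are equal. Iterating the definition of a divided difference yields a
  Taylor formula, valid for every polynomial. Along one word this formula
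  is a sum over pipe dreams. Along shorter words it computes the
  coefficients of that sum for a matrix Schubert class, from a single
  tangent space. No recurrence has to be verified for any of the three
  families, and the existence of double Schubert polynomials is a
  consequence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Overview}\label{sec:overview}

Write $S_\infty=\bigcup_n S_n$ for the group of finitely supported
permutations of $\{1,2,\ldots\}$, and
$R=\ZZ[x_1,x_2,\ldots,y_1,y_2,\ldots]$. Following the notation of Knutson
\cite{Kn}, we attach three elements of $R$ to each $\pi\in S_\infty$.

\begin{enumerate}
\item {\em The double Schubert polynomial $A_\pi$} of Lascoux and
  Sch\"utzenberger \cite{LS}, which is specified by its divided
  differences (\S\ref{sec:A}).
\item {\em The pipe dream polynomial $C_\pi$}, a weighted count of the
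  diagrams of \cite{BB,FK} (\S\ref{sec:C}).
\item {\em The matrix Schubert class $G_\pi$}, the equivariant class of an
  orbit closure in a space of matrices \cite{Fu,FR,KM} (\S\ref{sec:G}).
\end{enumerate}

Our purpose is to simplify the proof of the following theorem. It combines
results of \cite{BJS,BB,FS,FK} and \cite{Fu,FR,KM}, and is the main theorem
of \cite{Kn}.

\begin{Theorem}\label{thm:main}
  The polynomials $A_\pi$, $C_\pi$ and $G_\pi$ are equal, for every
  $\pi\in S_\infty$.
\end{Theorem}

Two lemmata suffice. For a word $Q=(q_1,\ldots,q_l)$ in the positive
integers, let $\partial_Q=\partial_{q_1}\cdots\partial_{q_l}$ be the
corresponding product of divided difference operators, and let $f|_e$ be the
result of setting every $x_i=y_i$ in $f$. For a finite set
$D\subset\{1,2,\ldots\}^2$ of squares, in matrix coordinates, put
$$ \wt(D):=\prod_{(i,j)\in D}(x_i-y_j). $$
Form a word $Q(D)$ by reading the rows of $D$ from top to bottom, each from
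right to left, and writing the letter $i+j-1$ for the square $(i,j)$.

\begin{Lemma*}[The \defn{expansion lemma}]
  Every $f\in R$ satisfies
  $$ f=\sum_D \wt(D)\,\big(\partial_{Q(D)}f\big)\big|_e , $$
  where $D$ runs over all finite sets of squares. Only finitely many terms
  are nonzero.
\end{Lemma*}

\begin{Lemma*}[The \defn{duality lemma}]
  For $P\in\{A,G\}$, every $\pi\in S_\infty$, and every word $Q$,
  $$ (\partial_Q P_\pi)|_e=
  \begin{cases}
    1&\text{if $Q$ is a reduced word for $\pi$,}\\
    0&\text{otherwise.}
  \end{cases} $$
\end{Lemma*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Expand $f=A_\pi$ or $f=G_\pi$. By duality, the result is the sum of
  $\wt(D)$ over those $D$ for which $Q(D)$ is a reduced word for $\pi$.
  These $D$ are the pipe dreams for $\pi$ (see \S\ref{sec:C}), so the sum is
  $C_\pi$.
\end{proof}

For $P=A$, duality is the definition. The expansion lemma
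(\S\ref{sec:C}) and duality for $P=G$ (\S\ref{sec:G}) both come from one
identity, Lemma \ref{lem:taylor}. The only outside input is a list of basic
properties of orbits and equivariant classes, stated in \S\ref{sec:G}.
In \S\ref{sec:exist} we deduce that the $A_\pi$ exist and obey their
original recurrence.

Several ingredients have been used before: the identity is of
Kostant--Kumar type \cite{KK}, the substitution in \S\ref{sec:C} is that of
Buch and Rim\'anyi \cite{BR}, and the restrictions in \S\ref{sec:G} are
those of Feh\'er and Rim\'anyi \cite{FR}. In \S\ref{sec:compare} we give
fuller credit and say which steps of the earlier proofs have been removed.

\section{The double Schubert polynomials $(A_\pi)$}\label{sec:A}

Let $r_k$ be the transposition of $k$ and $k+1$, and let $\ell(\pi)$ be the
number of inversions of $\pi$. A word $Q=(q_1,\ldots,q_l)$ acts on any
sequence by $l$ successive \defn{swaps}: step $t$ exchanges the entries in
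positions $q_t$ and $q_t+1$. It takes $(1,2,\ldots)$ to
$(\rho(1),\rho(2),\ldots)$, where $\rho=r_{q_1}\cdots r_{q_l}$. Each swap
creates or destroys one inversion, so $\ell(\rho)\le l$. If equality holds,
$Q$ is a \defn{reduced word} for $\rho$. This happens exactly when no two
entries are swapped with each other twice. In that case each inverted pair
of $\rho$ is swapped once, with the larger entry moving left, and there are
no other swaps.

Let $r_k$ act on $R$ by exchanging $x_k$ and $x_{k+1}$. The
\defn{divided difference operator} $\partial_k\colon R\to R$ is
$\partial_kf:=(f-r_kf)/(x_k-x_{k+1})$. It lowers degree by one. We will use
its definition in the form
\begin{equation}\label{eq:swap}
  r_kf=f+(x_{k+1}-x_k)\,\partial_kf. \tag{$*$}
\end{equation}
For a sequence $z=(z_1,z_2,\ldots)$ in $R$, let $f(z)$ be obtained from $f$
by substituting $z_i$ for each $x_i$, leaving the $y_j$ alone. For
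$\rho\in S_\infty$ put $f|_\rho:=f(y_{\rho(1)},y_{\rho(2)},\ldots)$. The
identity permutation is $e$.

As in \cite[\S2]{Kn}, the \defn{double Schubert polynomials} are the
$\ZZ[\ul y]$-basis of $R$ determined by
$(\partial_\rho A_\pi)|_e=\delta_{\rho\pi}$. Here $\partial_\rho$ refers to
the action of the nil Hecke algebra, in which $\partial_Q=\partial_\rho$ if
$Q$ is a reduced word for $\rho$, and $\partial_Q=0$ if $Q$ is not reduced.
So the duality lemma for $P=A$ restates the definition. We will not assume
that such a basis exists; this is proved in \S\ref{sec:exist}.

\begin{Lemma}[The \defn{Taylor formula}]\label{lem:taylor}
  Suppose $Q=(q_1,\ldots,q_l)$ takes the sequence $z$ to $z'$. Let $\beta_t$
  be the entry that moves left at step $t$, minus the entry that moves
  right. Then for every $f\in R$,
  $$ f(z')=\sum_{J\subseteq\{1,\ldots,l\}}
     \Big(\prod_{t\in J}\beta_t\Big)\,(\partial_{Q_J}f)(z), $$
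  where $Q_J$ is the subword of $Q$ in the positions $J$.
\end{Lemma}

\begin{proof}
  The case $l=0$ is trivial. For $l>0$, let $z''$ be the sequence just
  before the last swap. Evaluating \eqref{eq:swap} at $z''$ gives
  $$ f(z')=f(z'')+\beta_l\,(\partial_{q_l}f)(z''). $$
  Apply induction on $l$ to $f$ and to $\partial_{q_l}f$. The first gives
  the terms with $l\notin J$, and the second those with $l\in J$.
\end{proof}

\section{The pipe dream polynomials $(C_\pi)$}\label{sec:C}

Given a finite set $D$ of squares, tile the quadrant $\{1,2,\ldots\}^2$ as
follows. Each square of $D$ gets a \defn{cross}, joining North to South and
East to West. Every other square gets an \defn{elbow}, joining North to West
and East to South. Label each pipe by the column in which it meets the top
boundary. Then $D$ is a \defn{pipe dream for $\pi$} if no two pipes cross
twice and the pipe leaving the left boundary in row $i$ has label $\pi(i)$,
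for all $i$. The \defn{pipe dream polynomial} $C_\pi$ is the sum of $\wt(D)$
over the pipe dreams for $\pi$.

As is well known, {\em $D$ is a pipe dream for $\pi$ if and only if $Q(D)$
is a reduced word for $\pi$.} To see this, give the North and West edges of
the square $(i,j)$ level $i+j-1$, and its South and East edges level $i+j$.
A pipe starts at the level equal to its label and travels South and West, so
it meets its crosses in reading order. It leaves in the row equal to its
final level. Elbows preserve levels, while a cross at $(i,j)$ exchanges the
pipes at levels $i+j-1$ and $i+j$. Thus the crosses perform the swaps of
$Q(D)$ on the labels, listed by level, and a double crossing is a pair
swapped twice.

\begin{proof}[Proof of the expansion lemma]
  Say $f$ has degree at most $d$ and involves no $x_i$ with $i>n$, and put
  $N=n+d$. Applied to a polynomial involving no $x_i$ with $i>m$, the
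  operator $\partial_k$ gives $0$ if $k>m$, and otherwise introduces at most
  the one new variable $x_{m+1}$. Also, a product of more than $d$ operators
  kills $f$. Hence no $\partial_Qf$ involves an $x_i$ with $i>N$, and
  $\partial_Qf=0$ if $Q$ has a letter greater than $N$. In particular, only
  subsets $D$ of $\square:=\{1,\ldots,N\}^2$ contribute to the sum.

  Now apply the Taylor formula to the word $Q(\square)$ and the sequence
  $$ z=(y_1,\ldots,y_N,x_1,x_2,\ldots). $$
  Row $i$ of $\square$ contributes the letters $i+N-1,\ldots,i+1,i$, which
  move $x_i$ to the left past $y_N,\ldots,y_1$. So the square $(i,j)$ has
  $\beta=x_i-y_j$, and the final sequence $z'$ begins with $x_1,\ldots,x_N$.
  Subsets of the positions of $Q(\square)$ are subsets $D\subseteq\square$,
  with subwords $Q(D)$. By the first paragraph, $f(z')=f$ and
  $(\partial_{Q(D)}f)(z)=(\partial_{Q(D)}f)|_e$. The Taylor formula is
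  therefore the asserted expansion.
\end{proof}

For example, when $N=2$ the squares $(1,2),(1,1),(2,2),(2,1)$ perform the
swaps
$$ y_1y_2x_1x_2\ \xrightarrow{\,2\,}\ y_1x_1y_2x_2\ \xrightarrow{\,1\,}\
   x_1y_1y_2x_2\ \xrightarrow{\,3\,}\ x_1y_1x_2y_2\ \xrightarrow{\,2\,}\
   x_1x_2y_1y_2 . $$
For $f=x_2$ we have $\partial_1f=-1$ and $\partial_2f=1$, and the expansion
reads
$$ x_2=y_2-(x_1-y_1)+(x_1-y_2)+(x_2-y_1). $$

\section{The matrix Schubert classes $(G_\pi)$}\label{sec:G}

Let a torus $S$ act linearly on a complex vector space $V$. An invariant
closed subvariety $X\subseteq V$ of codimension $c$ has a class
$[X]\in H_S^{2c}(V)\cong H_S^{2c}(pt)$, a homogeneous polynomial of degree
$c$ in the characters of $S$. We use three standard properties, for which
see \cite[Chapters 2, 3, 5]{AF}.
\begin{enumerate}
\item[(a)] The formation of $[X]$ commutes with change of torus along a
  homomorphism $S'\to S$, and with taking the preimage of $X$ under an
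  equivariant linear surjection $V'\to V$.
\item[(b)] If some $S$-fixed point of $V$ lies outside $X$, then $[X]=0$.
\item[(c)] If $p$ is an $S$-fixed smooth point of $X$, then $[X]$ is the
  product of the weights of $V/T_pX$.
\end{enumerate}
(For (b) and (c), restrict $[X]$ to the fixed point; any such restriction
gives the isomorphism $H_S^*(V)\cong H_S^*(pt)$.) We also use that an orbit
of a connected complex algebraic group is smooth, irreducible, and open in
its closure, that its tangent space is the image of the Lie algebra, and
that its boundary consists of orbits of smaller dimension.

Identify $\pi\in S_n$ with the matrix having $1$s in the positions
$(a,\pi(a))$. Let $B_-$ and $B_+$ be the lower and upper triangular
subgroups of $GL_n(\CC)$, acting on $M_n(\CC)$ by $(g,h)\cdot M=gMh^{-1}$,
and let $T$ be the diagonal subgroup. Write $x_a$ and $y_b$ for the standard
characters of the two factors of $T\times T$, so that the matrix unit
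$E_{ab}$ has weight $x_a-y_b$. The \defn{matrix Schubert variety} and its
\defn{class} are
$$ \barX_\pi:=\overline{B_-\pi B_+}\subseteq M_n(\CC),\qquad
   G_\pi:=[\barX_\pi]\in H^*_{T\times T}(pt)\subset R. $$
(Using $B_-\times B_+$ in place of $T\times T$ gives the same cohomology
ring and the same class.)

\begin{Lemma}\label{lem:restrict}
  The class $G_\pi$ is homogeneous of degree $\ell(\pi)$ and does not depend
  on $n$. For $\rho\in S_\infty$ with $\ell(\rho)\le\ell(\pi)$,
  $$ G_\pi|_\rho=
  \begin{cases}
    \displaystyle\prod_{a<c,\ \pi(a)>\pi(c)}(y_{\pi(a)}-y_{\pi(c)})
      &\text{if }\rho=\pi,\\[1ex]
    0&\text{if }\rho\ne\pi.
  \end{cases} $$
\end{Lemma}

\begin{proof}
  The tangent space to the orbit at $\pi$ is
  $\mathfrak b_-\pi+\pi\mathfrak b_+$. It is spanned by the $E_{ab}$ lying
  weakly below a $1$ of $\pi$ in the same column, or weakly right of a $1$
  in the same row. The remaining matrix units, which give a basis of the
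  normal space, are
  \begin{equation}\label{eq:normal}
    E_{a,\pi(c)}\qquad\text{with }a<c\text{ and }\pi(a)>\pi(c). \tag{$**$}
  \end{equation}
  So $\barX_\pi$ has codimension $\ell(\pi)$, which gives the degree.

  For $N\ge n$, taking the Northwest corner is a linear surjection
  $M_N(\CC)\to M_n(\CC)$, compatible with the triangular group actions. The
  preimage of $\barX_\pi$ is closed, irreducible, invariant, of codimension
  $\ell(\pi)$, and contains the $N\times N$ matrix of $\pi$. It is therefore
  the matrix Schubert variety of $\pi\in S_N$. By (a), $G_\pi$ does not
  depend on $n$, and we may assume $\rho\in S_n$.

  The matrix $\rho$ is fixed by the subtorus
  $\{(s,t)\in T\times T: s_a=t_{\rho(a)}\text{ for all }a\}$. By (a), the
  class of $\barX_\pi$ for this subtorus is $G_\pi|_\rho$. If $\rho=\pi$,
  then (c) and \eqref{eq:normal} give the stated product. If $\rho\ne\pi$,
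  the two matrices lie in different orbits, because the ranks of Northwest
  submatrices are constant on orbits and determine a permutation. The orbit
  of $\rho$ has dimension $n^2-\ell(\rho)\ge\dim\barX_\pi$, so it is not in
  the boundary of the orbit of $\pi$ either. Hence $\rho\notin\barX_\pi$,
  and (b) applies.
\end{proof}

\begin{proof}[Proof of the duality lemma for $P=G$]
  Induct on the length $l$ of $Q=(q_1,\ldots,q_l)$. If $l>\ell(\pi)$, then
  $\partial_QG_\pi=0$ for degree reasons, as required. So let
  $l\le\ell(\pi)$, put $\rho=r_{q_1}\cdots r_{q_l}$, and apply the Taylor
  formula with $z=(y_1,y_2,\ldots)$. Proper subwords of $Q$ are too short to
  be reduced words for $\pi$, so by induction they contribute nothing. What
  remains is
  $$ G_\pi|_\rho=\beta_1\cdots\beta_l\ (\partial_QG_\pi)|_e , $$
  where each $\beta_t$ is a difference of two distinct $y$ variables, hence
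  nonzero. Since $\ell(\rho)\le l\le\ell(\pi)$, Lemma \ref{lem:restrict}
  computes the left side. If $\rho\ne\pi$ it vanishes, so
  $(\partial_QG_\pi)|_e=0$. If $\rho=\pi$, then $l=\ell(\pi)$ and $Q$ is a
  reduced word for $\pi$. Its swaps are the inversions of $\pi$, so
  $\beta_1\cdots\beta_l$ is exactly the product in
  Lemma \ref{lem:restrict}, and $(\partial_QG_\pi)|_e=1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Existence, and the original recurrence}\label{sec:exist}

The proof that $G_\pi=C_\pi$ made no use of the $A_\pi$, so it can be used
to construct them. Part (1) below says that the basis defined in
\S\ref{sec:A} exists. Parts (2) and (3) are the conditions by which Lascoux
and Sch\"utzenberger define the $A_\pi$. They determine at most one family,
since every element of $S_n$ is reached from the longest one, $w_0^n$, by
undoing descents. So Theorem \ref{thm:main} holds with either definition.

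\begin{Proposition}
  \begin{enumerate}
  \item The $G_\pi$ form a $\ZZ[\ul y]$-basis of $R$, with
    $(\partial_\rho G_\pi)|_e=\delta_{\rho\pi}$.
  \item $\partial_kG_\pi=G_{\pi r_k}$ if $\pi(k)>\pi(k+1)$, and
    $\partial_kG_\pi=0$ otherwise.
  \item $G_{w_0^n}=\prod_{i+j\le n}(x_i-y_j)$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  (1) The duality lemma gives the pairing, and hence linear independence.
  Collecting terms in the expansion lemma gives
  $f=\sum_\pi(\partial_\pi f)|_e\,C_\pi$, so the $C_\pi=G_\pi$ span.

  (2) The word $(Q,k)$ is a reduced word for $\pi$ exactly when
  $\pi(k)>\pi(k+1)$ and $Q$ is a reduced word for $\pi r_k$. By duality, the
  expansion of $\partial_kG_\pi$ is thus $C_{\pi r_k}=G_{\pi r_k}$ if
  $\pi(k)>\pi(k+1)$, and $0$ otherwise.

  (3) The matrices vanishing in all positions $(i,j)$ with $i+j\le n$ form
  an invariant linear subspace. It contains $w_0^n$ and has codimension
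  $\ell(w_0^n)$, so it is $\barX_{w_0^n}$. Apply (c) at the origin.
\end{proof}

\section{Taylor expansion vs.\ recurrences}\label{sec:compare}

Knutson \cite{Kn} proves Theorem \ref{thm:main} by descending induction from
$w_0^n$, using a ``co-transition'' recurrence over Bruhat covers. He
establishes it separately for each family: by an equivariant Monk rule for
$A$, a bijection for $C$, and a hyperplane section for $G$, whose
multiplicities are found from Fulton's determinants. Of that argument we
keep only the tangent space \eqref{eq:normal}, which appears in
\cite[\S4]{Kn}. The proof of Knutson and Miller \cite{KM} gives much more,
namely a Gr\"obner degeneration, and is correspondingly longer.

The shortest earlier route that we know treats the two equalities
separately. One constructs the $A_\pi$ from $A_{w_0^n}$, using the braid
relations. For $A=C$, one checks the divided difference recurrence for the
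$C_\pi$ by the Yang--Baxter equation \cite{FS,FK}. For $A=G$, one follows
Feh\'er and Rimy\'anyi's method of restriction equations \cite{FR}: a
uniqueness theorem shows that conditions like those of
Lemma \ref{lem:restrict} characterize $G_\pi$, and one checks that $A_\pi$
satisfies them. Our Lemma \ref{lem:restrict} is the easy half of their
argument. The other steps of this route are all replaced by
Lemma \ref{lem:taylor}. In particular, the equality $C=G$ and the
Lascoux--Sch\"utzenberger recurrence are obtained here without any relations
among the $\partial_k$, and without the Yang--Baxter equation, the Bruhat
order, or equations for $\barX_\pi$.

Lemma \ref{lem:taylor} itself amounts to expanding a Weyl group element in
the nil Hecke ring of Kostant and Kumar \cite{KK}. For $f=A_\pi$ and
$z=(y_1,y_2,\ldots)$ it becomes the formula for $A_\pi|_\rho$ of
Andersen--Jantzen--Soergel and Billey \cite{AJS,Bi}. Buch and Rim\'anyi
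\cite{BR} observed that such a restriction formula gives the pipe dream
formula when two blocks of variables are exchanged, as in \S\ref{sec:C}.
They derive their formula, in $K$-theory, from the Yang--Baxter construction.
Fan and Guo \cite{FG} rederive it from divided differences, after proving
vanishing and product formulas by descending induction from $w_0^n$.

The identity $f=\sum_\pi(\partial_\pi f)|_e\,A_\pi$ is the multivariate
Newton interpolation formula of Lascoux and Sch\"utzenberger; see
\cite[Chapter VI]{Ma}. The idea of reaching pipe dreams through an identity
valid for all polynomials appears in work of Nadeau, Spink and Tewari
\cite{NST}. They treat single Schubert polynomials, by means of creation
operators, and obtain existence from a rank count using Lehmer codes.

What is added here is the observation that the exchange of blocks can be
applied to an {\em arbitrary} polynomial, before Schubert polynomials are
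known to exist. It then serves both as the pipe dream formula and as the
uniqueness theorem, and the same Taylor formula reads off the coefficients
of $G_\pi$ directly from the geometry. The last step uses homogeneity, and
we make no claim about the $K$-theoretic extension.

\end{document}
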